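# The Graph of Links of a Quantized Coordinate Ring and of a Quantum Schubert Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all second layer links, with their multiplicities, between prime ideals of the quantized coordinate ring $\mathcal O_q(G)$, for $G$ simple and simply connected and $q$ not a root of unity. The links in each stratum are given by the indecomposable roots of two inversion sets. We deduce the cliques, the link group of every primitive ideal, and the localizable primes. This completes the partial description of Brown and Goodearl and solves a problem recorded by Brown and Gordon. The same method gives the graph of links of every quantum Schubert cell algebra of finite type, including quantum matrices.

## 1. Introduction

The prime spectrum of a noncommutative noetherian ring carries a directed graph, whose arrows $P\rightsquigarrow Q$ are the *second layer links* and whose connected components are the *cliques*. This graph plays the role of the Ext-quiver of a finite dimensional algebra, and it records the obstructions to localization at prime ideals; see [GW, Chapters 12–14]. For enveloping algebras of solvable Lie algebras it has been studied in depth, for example in [BdC].

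Let $G$ be a simply connected simple group with Weyl group $W$, and let $q$ not be a root of unity. By work of Joseph [Jo], the spectrum of $\mathcal O_q(G)$ is a union of strata indexed by pairs $(u,v)\in W\times W$. Each stratum has a least element $I_{u,v}$ and is homeomorphic to the spectrum of a commutative Laurent polynomial ring.

**Problem 1.1.** Determine the links and the cliques of $\operatorname{spec}\mathcal O_q(G)$.

For $q$ an indeterminate, Brown and Goodearl [BG1] proved that each clique is an orbit of a free abelian group of automorphisms. They bounded the rank of this group and made further calculations for $SL_n$. Brown and Gordon [BGo, §1.8] noted that the results on links were incomplete even for primitive ideals, and that the correct conjecture for the link group had yet to be formulated. We know of no later solution.

The difficulty is that links between distinct primes of a stratum disappear modulo $I_{u,v}$. They come from the conormal bimodule $I_{u,v}/I_{u,v}^2$. Generators of $I_{u,v}$ are known, but one must decide exactly which of them remain necessary after localization.

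In Section 3 we reduce the computation of links to the action of finitely many torus elements on the commutative algebra attached to a stratum. In Section 4 we find the necessary generators by comparing two opposite inequalities of characters. Section 5 combines these steps to prove the main theorem.

To state it, let $\Phi$ be the set of positive roots, and put
$$\Phi_u^{\pm}=\{\beta\in\Phi:\pm u\beta\in\Phi\}.$$
For $X\subseteq\Phi$, let $\operatorname{ind}X$ be the set of elements of $X$ which are not the sum of two elements of $X$. For $\gamma\in\mathbb Z\Phi$, let $\tau_\gamma$ be the winding automorphism which multiplies a matrix coefficient $c_{f,m}$ by $q^{(\gamma,\operatorname{wt}m)}$. The multiplicity $\operatorname{mult}(P,Q)$, defined in Section 2, is nonzero exactly when $P\rightsquigarrow Q$.

**Theorem 1.2** (Theorem 5.3). *Linked primes of $\mathcal O_q(G)$ lie in the same stratum. For $P,Q$ in the stratum $(u,v)$,*
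$$\operatorname{mult}(P,Q)=\delta_{P,Q}\operatorname{ht}(P/I_{u,v})+\#\{\beta\in\operatorname{ind}\Phi_u^+:\tau_\beta P=Q\}+\#\{\beta\in\operatorname{ind}\Phi_v^+:\tau_\beta P=Q\}.$$

Let $w_0$ be the longest element of $W$, and let $\Sigma(u,v)$ be the set of simple roots whose reflections occur in a reduced word for $w_0u$ or $w_0v$.

**Corollary 1.3** (Corollary 5.4). *The cliques in the stratum $(u,v)$ are the orbits of the lattice $\mathbb Z\Sigma(u,v)$. The clique of a primitive ideal is a torsor under a free abelian group of rank $|\Sigma(u,v)|-\operatorname{rank}(u-v)$.*

At a good $\ell$th root of unity, the blocks found in [BGo] contain $\ell^n$ simple modules, where $n$ is this same integer. Corollary 1.3 thus agrees with the expectation of Brown and Gordon that the generic picture lifts the one at roots of unity. Multiparameter twists are treated in Remark 5.6, and quantum Schubert cells in Section 6.

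## 2. Background and Definitions

Throughout, $k$ is a field and $q\in k^\times$ is not a root of unity.

For a prime $P$ of a noetherian $k$-algebra $A$, let $\mathbb F_P$ be the Goldie quotient ring of $A/P$. There is a *link* $P\rightsquigarrow Q$ if $(P\cap Q)/K$ is torsionfree as a left $A/P$-module and as a right $A/Q$-module, for some ideal $K$ with $PQ\subseteq K\subsetneq P\cap Q$. Put
$$\mathcal M(P,Q)=\mathbb F_P\otimes_A\frac{P\cap Q}{PQ}\otimes_A\mathbb F_Q .$$
Let $\operatorname{mult}(P,Q)$ be the length of this right $\mathbb F_Q$-module divided by the length of $\mathbb F_Q$. The following is standard.

**Lemma 2.1.** *We have $P\rightsquigarrow Q$ if and only if $\mathcal M(P,Q)\ne0$.*

*Proof.* If $\mathcal M(P,Q)\neq0$, the image of $P\cap Q$ in it gives a link. Conversely, let $M=(P\cap Q)/K$ give a link. Then $M\otimes_A\mathbb F_Q$ is nonzero and has finite length on the right. Regular elements of $A/P$ act on it injectively, hence bijectively. So it is a quotient of $\mathcal M(P,Q)$. ∎

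Suppose that $A$ is graded by a free abelian group $\Gamma$ of finite rank. The torus $\mathcal H=\operatorname{Hom}(\Gamma,k^\times)$ acts on homogeneous elements by $h(a)=h(\deg a)a$. The *$\mathcal H$-primes* are the graded prime ideals. The largest graded ideal inside a prime is an $\mathcal H$-prime, and the stratum $\operatorname{spec}_JA$ consists of the primes for which this ideal is $J$.

**Theorem 2.2** ([GL]; [BG2, II.2.13 and II.3]). *Let $J$ be an $\mathcal H$-prime.*

1. *The regular homogeneous elements of $A/J$ form an Ore set. The localization $A_J$ has no proper nonzero graded ideal.*
2. *The centre $Z_J$ of $A_J$ is a Laurent polynomial ring in finitely many variables over its degree zero part, which is a field.*
3. *The map $P\mapsto\mathfrak p=PA_J\cap Z_J$ is a homeomorphism $\operatorname{spec}_JA\to\operatorname{spec}Z_J$. Moreover $PA_J=\mathfrak pA_J$, and this ideal contracts to $P/J$.*

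Nonzero homogeneous elements of $Z_J$ are units, so $A_J$ is free over $Z_J$.

We now turn to quantum groups, using the conventions of [Ja]. Let $\Lambda\supset\Lambda^+$ be the weights and the dominant weights. The algebra $U=U_q(\mathfrak g)$ has coproduct
$$E_j\mapsto E_j\otimes1+K_j\otimes E_j,\qquad F_j\mapsto F_j\otimes K_j^{-1}+1\otimes F_j,$$
and $U^+$, $U^-$ are generated by the $E_j$ and the $F_j$ respectively. For $\lambda\in\Lambda^+$ and $u\in W$, choose a nonzero vector $m_{u\lambda}$ of weight $u\lambda$ in the simple module $V(\lambda)$.

The algebra $\mathcal O=\mathcal O_q(G)$ is spanned by the matrix coefficients $c_{f,m}:x\mapsto f(xm)$ of the modules $V(\lambda)$. If $m$ has weight $\lambda$ and $f$ is supported on the weight space $\nu$, we give $c_{f,m}$ degree $(\nu,\lambda)$, and call $\nu$ and $\lambda$ its *left* and *right weights*. The grading group $\Gamma=\{(\nu,\lambda)\in\Lambda^2:\nu-\lambda\in\mathbb Z\Phi\}$ has the integral symmetric form
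$$\langle(\nu,\lambda),(\nu',\lambda')\rangle=(\nu,\nu')-(\lambda,\lambda').$$
For $d\in\Gamma$, let $h_d=q^{\langle d,-\rangle}\in\mathcal H$. Thus $\tau_\gamma=h_{(0,\gamma)}^{-1}$.

The algebra $U$ acts on $\mathcal O$ from the right by $c_{f,m}\cdot x=c_{f\circ x,m}$. For a sign $\epsilon$, we call a subspace *$\epsilon$-stable* if it is graded and stable under $U^\epsilon$.

Let $R=\bigoplus_{\lambda\in\Lambda^+}R_\lambda$, where $R_\lambda=\{c_{f,m_\lambda}:f\in V(\lambda)^*\}$. This subalgebra has the $\epsilon$-stable *Demazure ideals*
$$D_u^\epsilon=\bigoplus_\lambda\{c_{f,m_\lambda}:f(U^\epsilon m_{u\lambda})=0\}.$$
Let $c_{u,\lambda}\in R$ span the one-dimensional component of degree $(u\lambda,\lambda)$. The involution of $U$ which exchanges $E_j$ and $F_j$ induces an anti-automorphism $\omega$ of $\mathcal O$ which negates degrees. Put $R'=\omega(R)$ and $R'_\lambda=\omega(R_\lambda)$.

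**Theorem 2.3** ([Jo, Chapters 9–10]; for general $k$ and $q$ see [Y2, §2] and [BG2, I.8]).

1. *The algebras $\mathcal O$ and $R$ are noetherian domains, and $\mathcal O=RR'$.*
2. *The $\mathcal H$-primes of $\mathcal O$ are the ideals $I_{u,v}=D_u^+R'+R\,\omega(D_v^+)$. Neither $c_{u,\lambda}$ nor $\omega(c_{v,\lambda})$ lies in $I_{u,v}$.*
3. *The primitive ideals of $\mathcal O$ are the primes which are maximal in their strata.*

The braiding of [Ja, Theorem 7.3] gives, for homogeneous $a\in\mathcal O$ and $b\in R$,
$$ab=q^{-\langle\deg a,\deg b\rangle}\,ba+\sum_s(b\cdot e_s)(a\cdot f_s),\tag{2.1}$$
where the $e_s\in U^+$ and $f_s\in U^-$ are homogeneous of nonzero weight. We call a homogeneous element $x$ *$\epsilon$-invariant modulo $L$* if all the generators $E_j$ (for $\epsilon=+$) or $F_j$ (for $\epsilon=-$) send $x$ into $L$.

**Lemma 2.4.** *Let $L$ be an $\epsilon$-stable ideal of $R$, and let $x\in R$ be $\epsilon$-invariant modulo $L$.*

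1. *We have $xb-h_{\deg x}^{\epsilon}(b)x\in L$ for all $b\in R$.*
2. *If $\epsilon=+$, then $xa-h_{\deg x}(a)x\in LR'$ for all $a\in\mathcal O$.*
3. *If $\epsilon=+$ and $L'$ is a $(-)$-stable ideal of $R'$, then $LL'=L'L$, and this is an ideal of $\mathcal O$.*

*Proof.* Parts (1) and (2) are read off from (2.1), as is $L'L\subseteq LL'$. The reverse inclusion follows from (2.1) by induction on the left weight of $b\in L\cap R_\lambda$. Applying this also to the pairs $(R,L')$ and $(L,R')$ shows that $LL'$ is an ideal. ∎

In particular, $c_{u,\lambda}$ commutes up to scalars with all homogeneous elements of $R/D_u^\epsilon$. Let $S_u^\epsilon$ be the part of right weight zero in $(R/D_u^\epsilon)[c_{u,\lambda}^{-1}:\lambda\in\Lambda^+]$.

For $w\in W$, the *quantum Schubert cell algebra* $U[w]$ is generated by the Lusztig root vectors $E_\delta$, $\delta\in\Phi^-_{w^{-1}}$, of a reduced word for $w$. Their ordered monomials form a basis.

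**Theorem 2.5** ([DP]; [Y2, Theorem 2.6]). *The algebras $S_u^+$ and $S_u^-$ are isomorphic or anti-isomorphic, as graded algebras, to $U[u]$ and $U[uw_0]$ respectively. The root vectors correspond to elements of $S_u^\epsilon$ of left weights $-u\beta$, for $\beta\in\Phi_u^{-\epsilon}$.*

In [Y2] the second case is stated for $R'$. Both $R$ and $R'$ are $\bigoplus V(\lambda)^*$ with the Cartan product [Y2, §2.3], and this identification takes $D_u^-$ to $\omega(D_{uw_0}^+)$.

We need one fact about root vectors, due to Brundan, Kleshchev and McNamara [BKM, Theorem 4.2]. Order $\Phi$ by a reduced word for $w_0$. Suppose that $\delta=\delta'+\delta''$ in $\Phi$, and that $\delta$ is not a sum of two roots lying strictly between $\delta'$ and $\delta''$. Then a $q$-commutator of $E_{\delta'}$ and $E_{\delta''}$ equals $[n]_qE_\delta$ for a positive integer $n$, up to a sign and a power of $q$. This is an identity in Lusztig's integral form, so it holds over $k$.

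**Lemma 2.6.** *If $\mathfrak n$ is the augmentation ideal of $U[w]$, then the $E_\delta$ with $\delta\in\operatorname{ind}\Phi^-_{w^{-1}}$ form a basis of $\mathfrak n/\mathfrak n^2$.*

*Proof.* Write $X=\Phi^-_{w^{-1}}$, and extend the reduced word to one for $w_0$, so that $X$ is an initial segment of $\Phi$. The root vectors span $\mathfrak n/\mathfrak n^2$ and have distinct weights.

If $\delta\in X$ is a sum of two elements of $X$, choose these as close together in the order as possible. The result just quoted gives $E_\delta\in\mathfrak n^2$.

Conversely, if $E_\delta\in\mathfrak n^2$, then $\delta$ is a sum of at least two elements of $X$. One of them, say $\delta'$, has $(\delta,\delta')>0$, so $\delta-\delta'$ is a root. Being a sum of elements of $X$, this root is positive and is made negative by $w^{-1}$. It therefore lies in $X$, and $\delta\notin\operatorname{ind}X$. ∎

## 3. A framework for computing links from centres

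In this section $A$ is any $\Gamma$-graded noetherian $k$-algebra.

**Definition 3.1.** A *normal chain* is a chain $N_0\subseteq\dots\subseteq N_n$ of graded ideals, with homogeneous elements $x_i$ and *twists* $h_i\in\mathcal H$, such that
$$N_i=N_{i-1}+Ax_i,\qquad x_ia-h_i(a)x_i\in N_{i-1}\quad(a\in A).$$
The *annihilator* of step $i$ is the graded ideal $\{a:ax_i\in N_{i-1}\}=\{a:x_ia\in N_{i-1}\}$.

**Condition 3.2.** For every $\mathcal H$-prime $J$ there is a normal chain from $0$ to $J$.

The next argument uses normal elements in the manner of [BG1].

**Lemma 3.3.** *Under Condition 3.2, linked primes lie in the same stratum.*

*Proof.* Let $M=(P\cap Q)/K$ give a link, with $P\in\operatorname{spec}_JA$. By symmetry it is enough to show that $J\subseteq Q$. This is clear if $J\subseteq K$. Otherwise take a normal chain from $0$ to $J$, and let $x$ be its first generator outside $K$. Then $xa\equiv h(a)x \pmod K$ for some $h\in\mathcal H$.

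Suppose that $x\notin Q$. Then $x$ is normal, hence regular, modulo $Q$. For $m\in P\cap Q$ we have $xh^{-1}(m)\equiv mx\pmod K$, so $h^{-1}(m)\in Q$. Hence $mx\in xQ+K=K$. Thus $Mx=0$, contradicting torsionfreeness.

So $x\in Q$, and $x$ generates a nonzero sub-bimodule of $M$. Its left and right annihilators are $P$ and $Q$, by torsionfreeness. Therefore $P=h(Q)$, and $J\subseteq Q$. ∎

Fix an $\mathcal H$-prime $J$ and a normal chain from $J^2$ to $J$. Call step $i$ *essential* if its annihilator is exactly $J$.

An *inner pair* $(c,g)$ consists of a homogeneous unit $c\in A_J$ and an element $g\in\mathcal H$ with $ca=g(a)c$ for all $a\in A_J$. Such a $g$ fixes every prime in $\operatorname{spec}_JA$. Any nonzero homogeneous $c\in A/J$ satisfying this relation is regular, so it gives an inner pair. Put
$$t_i(c,g)=g(\deg x_i)\,h_i(\deg c)\in k^\times .$$

**Theorem 3.4.** *Suppose that the functions $t_i$ on inner pairs, for $i$ essential, are pairwise distinct and that none is identically $1$. Then, for $P,Q\in\operatorname{spec}_JA$,*
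$$\operatorname{mult}(P,Q)=\delta_{P,Q}\operatorname{ht}(P/J)+\#\{i\text{ essential}:P=h_i(Q)\}.$$

*Proof.* Let $N=A_J\otimes_A(J/J^2)\otimes_AA_J$. By Theorem 2.2(1), the inessential steps vanish on localization. So $N$ has a filtration whose factors are the bimodules $A_Jx_i$, for $i$ essential. Each is free of rank one, with $x_ia=h_i(a)x_i$.

*Step 1: the filtration splits.* For an inner pair, define $\theta:N\to N$ by $\theta(n)=c^{-1}g(n)c$. This is a bimodule automorphism which preserves the filtration and acts on the factor $A_Jx_i$ as the scalar $t_i(c,g)$. The units in two inner pairs commute up to a scalar, so the maps $\theta$ commute. Their joint generalized eigenspaces give
$$N\cong\bigoplus_{i\text{ essential}}A_Jx_i,\tag{3.1}$$
with $\theta$ acting on the $i$th summand as $t_i(c,g)$.

*Step 2: the map $J\to N$ extends to a derivation $\partial:A\to N$.* The obstruction is the Hochschild class $\xi\in HH^2(A/J,N)$ induced by the square-zero extension $A/J^2\to A/J$. By flatness of Ore localization, $HH^2(A/J,N)=HH^2(A_J,N)$.

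The element $g$ acts on the extension, so it fixes $\xi$. Conjugation by $c$, applied to both $A_J$ and $N$, acts trivially on Hochschild cohomology. The composite of these two operations is the identity on $A_J$ and is $\theta$ on $N$. So the components of $\xi$ under (3.1) satisfy $t_i(c,g)\xi_i=\xi_i$. Hence $\xi=0$.

*Step 3: an exact sequence.* Write $\overline{\mathcal M}$ for the bimodule $\mathcal M(P/J,Q/J)$ of the ring $A/J$. The inclusion $J\subseteq P\cap Q$ gives an exact sequence
$$\mathbb F_P\otimes_{A_J}N\otimes_{A_J}\mathbb F_Q\longrightarrow\mathcal M(P,Q)\longrightarrow\overline{\mathcal M}\longrightarrow0.\tag{3.2}$$
By the Leibniz rule, $m\mapsto1\otimes\partial(m)\otimes1$ is a bimodule map on $P\cap Q$ which kills $PQ$. It induces a left inverse of the first map in (3.2), so that map is injective.

*Step 4: the outer terms.* Let $\mathfrak p,\mathfrak q$ be the primes of $Z_J$ corresponding to $P,Q$. If $P\neq Q$, some element of $Z_J$ lies in exactly one of $\mathfrak p,\mathfrak q$, and so $\mathbb F_P\otimes_{A_J}\mathbb F_Q=0$. If $P=Q$, this tensor product is $\mathbb F_P$.

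Now $A_Jx_i\otimes_{A_J}\mathbb F_Q\cong\mathbb F_{h_i(Q)}$ as a left module. So the $i$th summand of (3.1) contributes $1$ to the multiplicity if $P=h_i(Q)$, and $0$ otherwise.

Finally, since $A_J$ is free over $Z_J$,
$$\overline{\mathcal M}\cong(\mathbb F_P\otimes_{A_J}\mathbb F_Q)\otimes_{Z_J}\frac{\mathfrak p\cap\mathfrak q}{\mathfrak p\mathfrak q}.$$
This vanishes for $P\ne Q$. For $P=Q$ it is free over $\mathbb F_P$ of rank $\operatorname{ht}\mathfrak p=\operatorname{ht}(P/J)$, because $Z_J$ is regular. ∎

## 4. The conormal bimodules of Demazure ideals

We now find the essential steps for the ideals $D_u^\epsilon$. Classically, a neighbourhood of the point $u$ in the flag variety is the product of a Schubert cell and an opposite cell [KL, Lemma A.4]. We need only the character identity which reflects this decomposition.

Fix $u\in W$. For a graded ideal $L$ of $R$, let $L(\gamma,\lambda)$ be its component of degree $(u(\lambda-\gamma),\lambda)$. Every homogeneous element of $R$ has such a degree with $\gamma\in\mathbb N\Phi$, and we call $\gamma$ its *depth*.

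Since $R$ is a domain, left multiplication by $c_{u,\mu}$ embeds $L(\gamma,\lambda)$ in $L(\gamma,\lambda+\mu)$. Also $\dim R(\gamma,\lambda)=\dim V(\lambda)_{\lambda-\gamma}$, which equals Kostant's partition function of $\gamma$ for sufficiently dominant $\lambda$. Hence these embeddings are bijective for sufficiently dominant $\lambda$. Define
$$\operatorname{ch}L=\sum_\gamma\Big(\lim_\lambda\dim L(\gamma,\lambda)\Big)e^\gamma,\qquad \operatorname{ch}(L/L_0)=\operatorname{ch}L-\operatorname{ch}L_0 .$$
Inequalities between such series are taken coefficientwise.

If $L$ contains some $c_{u,\mu}$, then $\operatorname{ch}(R/L)=0$. The series $\operatorname{ch}(R/D_u^\epsilon)$ is the character of $S_u^\epsilon$, which is $\prod_{\beta\in\Phi_u^{-\epsilon}}(1-e^\beta)^{-1}$ by Theorem 2.5. Since $U^+m_{u\lambda}\cap U^-m_{u\lambda}=km_{u\lambda}$, the ideal $D_u^++D_u^-$ is spanned by all the elements of nonzero depth. Therefore
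$$\operatorname{ch}R=\operatorname{ch}(R/D_u^+)\operatorname{ch}(R/D_u^-),\qquad\operatorname{ch}\big(R/(D_u^++D_u^-)\big)=1.\tag{4.1}$$

For the rest of the section fix $\epsilon$, and write $D=D_u^\epsilon$ and $D^\circ=D_u^{-\epsilon}$. The next lemma adapts Joseph's arguments with extremal vectors [Jo]; compare also the polynormal sequences of [Y3].

**Lemma 4.1.** *Let $L_0\subseteq L$ be $\epsilon$-stable ideals of $R$.*

1. *There is a normal chain $L_0\subset\dots\subset L_n=L$ of $\epsilon$-stable ideals in which $x_i$ is $\epsilon$-invariant modulo $L_{i-1}$.*
2. *If $DL\subseteq L_0$, then the annihilator $\mathfrak a_i$ of each step of such a chain either equals $D$ or contains some $c_{u,\mu}$.*

*Proof.* (1) Suppose $L_{i-1}\neq L$. As each $R_\lambda$ is finite dimensional, some homogeneous $x_i\in L\setminus L_{i-1}$ is $\epsilon$-invariant modulo $L_{i-1}$. Then $L_i=L_{i-1}+Rx_i$ is an ideal by Lemma 2.4(1), and it is $\epsilon$-stable by the coproduct formulas. The process stops because $R$ is noetherian.

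(2) The coproduct formulas also show that $\mathfrak a_i$ is $\epsilon$-stable, and it contains $D$. If it is larger, it contains a homogeneous $c_{f,m_\mu}\notin D$ which is $\epsilon$-invariant modulo $D$. Then $f$ is nonzero on $U^\epsilon m_{u\mu}$ but vanishes on all its weight spaces except $km_{u\mu}$. So $c_{f,m_\mu}$ is a nonzero multiple of $c_{u,\mu}$. ∎

Call a chain as in (1) *invariant*. In the situation of (2), call step $i$ *essential* if $\mathfrak a_i=D$. Let $\gamma_i$ be the depth of $x_i$, and put $\chi(L/L_0)=\sum_{i\text{ essential}}e^{\gamma_i}$. Since $\operatorname{ch}(L_i/L_{i-1})=e^{\gamma_i}\operatorname{ch}(R/\mathfrak a_i)$, we have
$$\operatorname{ch}(L/L_0)=\chi(L/L_0)\operatorname{ch}(R/D).\tag{4.2}$$
In particular, $\chi$ does not depend on the chain.

If $T$ is any graded ideal, the annihilator $\mathfrak b_i$ of $(L_i+T)/(L_{i-1}+T)$ contains $\mathfrak a_i+T$. Hence
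$$\operatorname{ch}\frac{L+T}{L_0+T}=\sum_{i\text{ essential}}e^{\gamma_i}\operatorname{ch}(R/\mathfrak b_i)\le\chi(L/L_0)\operatorname{ch}\frac R{D+T}.\tag{4.3}$$

**Proposition 4.2.** *Take an invariant chain from $D^2$ to $D$.*

1. *The depths of its essential steps are the elements of $\operatorname{ind}\Phi_u^\epsilon$, each occurring once.*
2. *Let $T$ be a $(-\epsilon)$-stable ideal of $R$, and let step $i$ be essential. Then every homogeneous $b\in\mathfrak b_i$ satisfies $c_{u,\mu}b\in D+T$ for some $\mu$.*

*Proof.* Homogeneous elements of $D^n$ have depth of height at least $n$, and the same holds for $(D^\circ)^n$. So the sums below converge coefficientwise. Put $\chi_n=\chi(D^n/D^{n+1})$. By (4.1) and (4.2),
$$\sum_{n\geq0}\chi_n=\operatorname{ch}(R/D^\circ).$$
Let $T$ be $(-\epsilon)$-stable. Summing (4.3) over the pairs $D^{n+1}\subseteq D^n$ gives
$$\operatorname{ch}(R/T)\le\operatorname{ch}(R/D^\circ)\operatorname{ch}\frac R{D+T}.\tag{4.4}$$

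Now reverse the sign, and consider the $(-\epsilon)$-stable pairs $(D^\circ)^{n+1}+T\subseteq(D^\circ)^n+T$. Let $\chi_n^\circ$ be their series. By (4.2),
$$\operatorname{ch}(R/T)=\operatorname{ch}(R/D^\circ)\sum_n\chi_n^\circ .$$
Apply (4.3) to these pairs, reducing modulo the ideal $D$. Since $\operatorname{ch}(R/(D^\circ+D))=1$, we get
$$\operatorname{ch}\frac R{D+T}\le\sum_n\chi_n^\circ .$$
The last two displays give the inequality opposite to (4.4). So (4.4) is an equality, and therefore so is (4.3) for every pair $D^{n+1}\subseteq D^n$.

Take $n=1$. For each essential $i$ we obtain $\operatorname{ch}\mathfrak b_i=\operatorname{ch}(D+T)$. Thus $\mathfrak b_i(\gamma,\lambda)=(D+T)(\gamma,\lambda)$ for sufficiently dominant $\lambda$, which proves (2).

For (1), take $T=D^\circ$. The equality becomes
$$\chi_1=\operatorname{ch}\frac{D+D^\circ}{D^2+D^\circ}.$$
On passing from $R/D^\circ$ to $S_u^{-\epsilon}$, the image of $D$ becomes the augmentation ideal $\mathfrak n$, and the image of $D^2$ becomes $\mathfrak n^2$. So $\chi_1$ is the character of $\mathfrak n/\mathfrak n^2$. By Theorem 2.5 and Lemma 2.6, this is $\sum_{\beta\in\operatorname{ind}\Phi_u^\epsilon}e^\beta$. ∎

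## 5. The case of $\mathcal O_q(G)$

To pass from $R$ to $\mathcal O$ we use a familiar property of the factorization $\mathcal O=RR'$; compare [Jo, §9.2].

**Lemma 5.1.** *The multiplication $R_\lambda\otimes R'_\mu\to\mathcal O$ is injective. If $L\subseteq R$ and $L'\subseteq R'$ are graded ideals, then each element of $LL'$ of right weight $\xi$ lies in $L_\lambda L'_{\lambda-\xi}$ for all sufficiently dominant $\lambda$.*

*Proof.* Let $m'$ be a lowest weight vector of $V(-w_0\mu)$. Applying first $U^-$ and then $U^+$ shows that $m_\lambda\otimes m'$ generates $V(\lambda)\otimes V(-w_0\mu)$. This proves injectivity.

When $\lambda=\mu=\kappa$, the invariant functional is nonzero on this generator, so $1\in R_\kappa R'_\kappa$. Hence $L_\lambda L'_\mu\subseteq L_{\lambda+\kappa}L'_{\mu+\kappa}$, and the second claim follows. ∎

Fix $(u,v)$, and write $I=I_{u,v}$, $D=D_u^+$ and $D'=\omega(D_v^+)$.

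By Lemma 2.4, a $(+)$-stable invariant chain $(L_i,x_i)$ in $R$ gives a normal chain $(L_iR',x_i)$ in $\mathcal O$, with twists $h_{\deg x_i}$. Its image under $\omega$ is a normal chain with generators $\omega(x_i)$ and the *same* twists, because $\omega$ both reverses products and negates degrees. Combining chains from $0$ to $D_u^+$ and from $0$ to $D_v^+$ in this way verifies Condition 3.2.

Now choose an invariant chain $(L_i,x_i)_{i\le n}$ from $D^2$ to $D$. Let $(L'_j,y_j)$ be the image under $\omega$ of an invariant chain from $(D_v^+)^2$ to $D_v^+$. By Lemma 2.4(3),
$$I^2=D^2R'+DD'+RD'^2 .$$
We therefore have a normal chain from $I^2$ to $I$, given by
$$N_i=I^2+L_iR'\quad(0\le i\le n),\qquad N_{n+j}=DR'+RL'_j\quad(j\ge0).$$

**Lemma 5.2.** *A step of this chain is essential if and only if it comes from an essential step in $R$.*

*Proof.* An inessential step in $R$ gives a step killed by some $c_{u,\mu}$ or $\omega(c_{v,\mu})$, and these elements are not in $I$.

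Suppose that $x_i\in R_\kappa$ is essential. Let $a\in\mathcal O$ be homogeneous with $x_ia\in N_{i-1}$. Then $x_ia\in L_{i-1}R'+RD'$. By Lemma 5.1 we can choose $\lambda,\mu$ with
$$a\in R_\lambda R'_\mu,\qquad x_ia\in(L_{i-1})_{\kappa+\lambda}R'_\mu+R_{\kappa+\lambda}D'_\mu .$$
Identify these products with tensor products. Then the class of $a$ lies in the kernel of left multiplication by $x_i$,
$$(R/D)_\lambda\otimes(R'/D')_\mu\longrightarrow(R/L_{i-1})_{\kappa+\lambda}\otimes(R'/D')_\mu .$$
This map is injective because $\mathfrak a_i=D$. Hence $a\in I$.

If $y_j$ is essential and $ay_j\in DR'+RL'_{j-1}$, the same argument in the second tensor factor gives $a\in I$. ∎

**Theorem 5.3.** *Linked primes of $\mathcal O$ lie in the same stratum. For $P,Q\in\operatorname{spec}_{I_{u,v}}\mathcal O$,*
$$\operatorname{mult}(P,Q)=\delta_{P,Q}\operatorname{ht}(P/I_{u,v})+\#\{\beta\in\operatorname{ind}\Phi_u^+:\tau_\beta P=Q\}+\#\{\beta\in\operatorname{ind}\Phi_v^+:\tau_\beta P=Q\}.$$

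*Proof.* The first claim is Lemma 3.3. For $\mu\in\Lambda^+$, Lemma 2.4(2) and Theorem 2.3(2) give the inner pairs
$$\pi_\mu=\big(c_{u,\mu},\,h_{(u\mu,\mu)}\big),\qquad\pi'_\mu=\big(\omega(c_{v,\mu}),\,h_{(v\mu,\mu)}\big).$$
By Proposition 4.2(1) and Lemma 5.2, the essential steps are those in the table below. The weight $\lambda$ depends on the step.

| Step | Degree | Twist | $t(\pi_\mu)$ | $t(\pi'_\mu)$ |
|---|---|---|---|---|
| $\beta\in\operatorname{ind}\Phi_u^+$ | $(u(\lambda-\beta),\lambda)$ | $h_{(u(\lambda-\beta),\lambda)}$ | $q^{-2(\mu,\beta)}$ | $1$ |
| $\beta\in\operatorname{ind}\Phi_v^+$ | $-(v(\lambda-\beta),\lambda)$ | $h_{(v(\lambda-\beta),\lambda)}$ | $1$ | $q^{2(\mu,\beta)}$ |

As $q$ is not a root of unity, the functions $t$ are distinct and nontrivial. So Theorem 3.4 applies.

The automorphisms $h_{(u\mu,\mu)}$ and $h_{(v\mu,\mu)}$ fix every prime of the stratum for $\mu\in\Lambda^+$, and hence for all $\mu\in\Lambda$. Taking $\mu=\lambda-\beta$, we see that the twist in either row acts on the stratum as $h_{(0,\beta)}=\tau_\beta^{-1}$. ∎

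**Corollary 5.4.** *Let $P$ lie in the stratum $(u,v)$, and put $\Sigma=\Sigma(u,v)$.*

1. *The clique of $P$ is $\{\tau_\gamma P:\gamma\in\mathbb Z\Sigma\}$.*
2. *If $P$ is primitive, then $\tau_\gamma P=P$ if and only if $\gamma\perp\ker(u-v)$. Its clique is thus a torsor under*
$$\mathbb Z\Sigma\big/\big(\mathbb Z\Sigma\cap\ker(u-v)^\perp\big),$$
*which is free abelian of rank $|\Sigma|-\operatorname{rank}(u-v)$.*
3. *The prime $P$ is localizable if and only if $\tau_\alpha P=P$ for all $\alpha\in\Sigma$. For primitive $P$, this means that $|\Sigma|=\operatorname{rank}(u-v)$.*

*Proof.* (1) By induction on height, $\operatorname{ind}\Phi_u^+$ and $\Phi_u^+$ span the same lattice. If $s_{i_1}\cdots s_{i_n}$ is a reduced word for $(w_0u)^{-1}$, then $\Phi_u^+$ consists of the roots
$$s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\in\alpha_{i_j}+\sum_{l<j}\mathbb Z\alpha_{i_l}.$$
So $\operatorname{ind}\Phi_u^+\cup\operatorname{ind}\Phi_v^+$ spans $\mathbb Z\Sigma$. Now apply Theorem 5.3.

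(2) A nonzero element of $Z_I$ of degree $(\nu,\lambda)$ is fixed by all $h_{(u\mu,\mu)}$ and $h_{(v\mu,\mu)}$, so $u\lambda=\nu=v\lambda$. Thus $\tau_\gamma$ is trivial on $Z_I$, and fixes $P$, whenever $\gamma\perp\ker(u-v)$.

Conversely, suppose that $\tau_\gamma P=P$. Let $\lambda\in\Lambda\cap\ker(u-v)$, and write $\lambda=\mu-\mu'$ with $\mu,\mu'$ dominant. Then
$$z=c_{u,\mu}\,c_{u,\mu'}^{-1}\,\omega(c_{v,\mu})^{-1}\omega(c_{v,\mu'})$$
is a central unit of right weight $2\lambda$. The ideal $\mathfrak p$ is maximal, so $Z_I/\mathfrak p$ is a finite extension of the degree zero part of $Z_I$. The automorphism of this field induced by $\tau_\gamma$ therefore has finite order. It multiplies $z$ by $q^{2(\gamma,\lambda)}$, so $(\gamma,\lambda)=0$.

For the rank, note that $\Sigma^\perp$ is spanned by the fundamental weights fixed by both $w_0u$ and $w_0v$. Hence $\Sigma^\perp\subseteq\ker(u-v)$. So $\ker(u-v)^\perp$ is a subspace of $\mathbb Q\Sigma$ of dimension $\operatorname{rank}(u-v)$.

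(3) By Condition 3.2, for $\mathcal H$-primes $J\subsetneq J'$ the ideal $J'/J$ contains a nonzero homogeneous normal element. This implies normal separation [BG2, II.9.15], and hence the second layer condition [GW, Chapter 12]. Under that condition a prime is localizable exactly when its clique is a singleton [GW, Chapter 14]. Now use (1) and (2). ∎

**Example 5.5.** In simply laced types, $\beta\in\Phi_u^+$ is indecomposable exactly when $us_\beta$ covers $u$ in the Bruhat order. Indeed, $\ell(us_\beta)-\ell(u)$ is the sum of the signs of $u\gamma$ over $\gamma\in\Phi_{s_\beta}^-$. This set consists of $\beta$ and the pairs of positive roots with sum $\beta$. Such a pair contributes $2$ if it lies in $\Phi_u^+$, and $0$ otherwise.

In other types there can be further links. Take type $B_2$, with simple roots $\alpha$ long and $\delta$ short, and let $u=v=s_\delta$. Only two elements cover $u$, but all three roots of $\Phi_u^+=\{\alpha,\alpha+\delta,\alpha+2\delta\}$ are indecomposable. Each primitive ideal of this stratum has links to three other primitive ideals, each of multiplicity two.

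**Remark 5.6.** The proof also covers the multiparameter algebras of [HLT]. Let $p:\Gamma\times\Gamma\to k^\times$ be any bicharacter, and let $\mathcal O^p$ have the product $a*b=p(\deg a,\deg b)ab$. This algebra is noetherian, being the degree zero part of the tensor product of $\mathcal O$ with a quantum torus. Its graded ideals and their products are those of $\mathcal O$.

Put $b_d=p(d,-)p(-,d)^{-1}\in\mathcal H$. All our normal chains and inner pairs persist, with the twist of an element of degree $d$ multiplied by $b_d$. The functions $t_i$ do not change, since $b_d(d')b_{d'}(d)=1$. So Theorem 5.3 holds for $\mathcal O^p$, with $\tau_\beta$ replaced by $\tau_\beta b_{(0,\beta)}^{-1}$ in the first count and by $\tau_\beta b_{(0,\beta)}$ in the second.

## 6. The case of quantum Schubert cells

Fix $w\in W$, and put $S=S_w^+$ and $T=D_w^+$. By Theorem 2.5, the graph of links of $S$ is that of $U[w]$, up to reversing all arrows. These algebras include $U^+$ and the algebras of quantum matrices.

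Grade $S$ by the left weight $|a|\in\mathbb Z\Phi$. For $\delta\in\Lambda$, put $\sigma_\delta(a)=q^{(\delta,|a|)}a$. For $x\in R_\lambda$, write $x^\flat=xc_{w,\lambda}^{-1}\in S$. This operation takes graded ideals $L$ of $R$ to graded ideals $L^\flat$ of $S$, and it preserves their sums and products.

The $\mathcal H$-primes of $S$ are the ideals $J_y=(D_y^-)^\flat$ for $y\le w$, and $c_{y,\mu}^\flat\notin J_y$ for all $\mu\in\Lambda^+$; see [Y1] and [GY, Theorem 6.5].

**Theorem 6.1.** *Linked primes of $S$ lie in the same stratum. For $P,Q\in\operatorname{spec}_{J_y}S$,*
$$\operatorname{mult}(P,Q)=\delta_{P,Q}\operatorname{ht}(P/J_y)+\#\{\delta\in\operatorname{ind}\Phi^-_{y^{-1}}:\sigma_\delta P=Q\}.$$
*The clique of $P$ is its orbit under the group generated by the $\sigma_\alpha$, where $\alpha$ runs over the simple roots whose reflections occur in a reduced word for $y$.*

*Proof.* Let $x\in R$ have degree $(\nu,\lambda)$ and be $(-)$-invariant modulo a $(-)$-stable ideal $L$. Applying Lemma 2.4(1) to $x$ and to $c_{w,\lambda}$ gives
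$$x^\flat a\equiv\sigma_{\nu+w\lambda}^{-1}(a)\,x^\flat\pmod{L^\flat}\qquad(a\in S).\tag{6.1}$$
So $(-)$-stable invariant chains in $R$ give normal chains in $S$, and Condition 3.2 holds. We also get the inner pairs $(c_{y,\mu}^\flat,\sigma_{(y+w)\mu}^{-1})$, whose units have degree $(y-w)\mu$.

Apply Proposition 4.2 with $u=y$ and $\epsilon=-$. The resulting chain from $J_y^2$ to $J_y$ has annihilators $\mathfrak b_i^\flat$. If step $i$ is inessential in $R$, then $\mathfrak b_i^\flat$ contains some $c_{y,\mu}^\flat$, so the step is inessential in $S$. If it is essential in $R$, then Proposition 4.2(2) gives $\mathfrak b_i^\flat=J_y$, because $c_{y,\mu}^\flat$ is regular modulo $J_y$.

The essential steps are therefore indexed by $\beta\in\operatorname{ind}\Phi_y^-$, or equivalently by $\delta=-y\beta\in\operatorname{ind}\Phi_{y^{-1}}^-$. By (6.1), the generator of such a step has degree $(y-w)\lambda+\delta$ and twist $\sigma_{(y+w)\lambda+\delta}^{-1}$. On the inner pair indexed by $\mu$, its function $t$ takes the value
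$$q^{-((y+w)\mu,\,(y-w)\lambda+\delta)-((y+w)\lambda+\delta,\,(y-w)\mu)}=q^{-2(y\mu,\delta)}.$$
These functions are distinct and nontrivial, so Theorem 3.4 applies. The automorphism $\sigma_{(y+w)\lambda}$ fixes every prime of the stratum, so the twist acts there as $\sigma_\delta^{-1}$. This proves the formula. The description of the cliques follows as in Corollary 5.4(1). ∎
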